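\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\mcD}{\mathcal D}
\newcommand{\mcS}{\mathcal S}
\newcommand{\mcA}{\mathcal A}
\newcommand{\mcC}{\mathcal C}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ve}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{On steady power-law fluids in domains with expanding outlets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study steady flows with viscosity $\mu_0+\mu_1|\mcD v|^{p-2}$ and arbitrarily large prescribed fluxes in domains with outlets of unbounded width. For $\mu_0>0$ we solve the Ladyzhenskaya--Solonnikov Problem II for every $p>1$ and every Lipschitz outlet profile bounded away from zero. For $\mu_0=0$ we pass the threshold $p\le 3-2/d$ of Yang and Yin, which equals $7/3$ in three dimensions. In three dimensions we solve Problem II in conical outlets for $2<p<5$. We also construct flows with arbitrary fluxes in all convex outlets for $2<p<5$, and in all convex outlets of sublinear growth for every $p>2$.
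\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^d$ ($d=2,3$) consist of a bounded junction and finitely many outlets to infinity, and let the flux of an incompressible fluid through each outlet be prescribed. For the Navier--Stokes equations and straight outlets, Leray's problem asks for a steady flow that tends to Poiseuille flow in each outlet. Amick \cite{A} solved it for small fluxes. Ladyzhenskaya and Solonnikov \cite{LS} replaced the condition at infinity by a bound on the growth of the dissipation. They obtained solutions with arbitrary fluxes in outlets of bounded width (Problem I) and in outlets
\[
\Omega_i=\{x=(x_1,y):\ x_1>0,\ |y|<g_i(x_1)\}
\]
with a Lipschitz, possibly unbounded, profile $g_i$ (Problem II).

We consider non-Newtonian fluids with the stress
\begin{equation}\label{S}
\mcS(D)=\mu_0D+\mu_1|D|^{p-2}D,\qquad \mu_0\ge0,\quad \mu_1>0,\quad p>1,
\end{equation}
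evaluated at the symmetric gradient $D=\mcD v$. For $\mu_0=0$ and $p>2$, Maru\v si\'c-Paloka \cite{MP} studied Leray's problem, and Dias and Santos \cite{DS} solved Problem I for arbitrary fluxes. Other viscosity laws in cylindrical outlets are treated in \cite{PPV}.

The closest work to ours is that of Yang and Yin \cite{YY}. They solve Problem II for arbitrary fluxes \cite[Theorems 7.1 and 7.3]{YY} under two restrictions.
\begin{itemize}
\item If $\mu_0>0$ and $1<p<\frac{4+2d}{3d}$, the outlets of infinite dissipation must satisfy $\int_0^\infty g_i^{(d-7)/3}dt=\infty$, and $|g_i'|\,g_i^{(4-pd)/2}$ must be small.
\item If $\mu_0=0$, the exponent must satisfy $2<p\le3-2/d$. This range is empty in the plane. In space it ends at $7/3$, so it excludes the Smagorinsky exponent $p=3$.
\end{itemize}
Dias \cite{D} also extends the method of \cite{LS,DS} to shear-thickening fluids in unbounded sections, under integrability hypotheses on the sections. We have not been able to consult the full text of \cite{D}, and our comparisons are with \cite{YY}.

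The second restriction has a physical origin. When $\mu_0=0$, a flow of unit flux through a section of width $g$ has Reynolds number $g^{d(p-3)+2}$. For $p>3-2/d$ this number is unbounded in an expanding outlet, however small the flux.

In this paper the fluxes are always arbitrary. We prove the following.
\begin{enumerate}
\item For $\mu_0>0$ the first restriction can be dropped. Problem II is solvable for all $p>1$ and all Lipschitz profiles $g_i\ge g_0>0$ (Theorem \ref{thmI}).
\item For $\mu_0=0$, $d=3$ and $p>7/3$, Problem II is solvable if each $g_i$ is bounded or satisfies
\[
\int_0^\infty g_i^{-\frac{p+1}{2(p-2)}}dt<\infty .
\]
This covers conical outlets for all $p<5$. In the plane we solve Problem II for a class of expanding outlets when $2<p<4$ (Theorem \ref{thmP}).
\item For $\mu_0=0$ and $d=3$, a solution exists in all convex outlets if $2<p<5$. It exists for every $p>2$ if the convex outlets grow sublinearly (Theorem \ref{thmC}).
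\item For $\mu_0=0$, convexity is not needed if $d=3$ and $2<p\le(35+\sqrt{385})/20=2.73\ldots$. It is also not needed if $d=2,3$, $p>3$ and $g_i(t)=o(t)$ (Theorem \ref{thmII}).
\end{enumerate}
In items 3 and 4 the dissipation obeys explicit bounds, which are in general weaker than the one demanded in Problem II. We do not solve Problem II in every outlet when $\mu_0=0$ and $p>3-2/d$. Remark \ref{open} lists what is left.

We now comment on the proofs. As usual we write $v=a+u$, where $a$ carries the fluxes. For $p>2$ the convective term can be absorbed by Young's inequality, as in \cite{DS}. Combining this with Hardy's inequality, we find that the price of a carrier is the integral of
\[
|\nabla a|^p+\big(\rho^2|\nabla a|\big)^{p/(p-2)},\qquad \rho=g(x_1)-|y| .
\]
For the carriers of \cite{YY}, which vary on the scale $g$, the second term dominates when $p>3-2/d$. We move the shear of $a$ into a thin layer at the wall and choose the thickness so that the two terms balance. Carriers concentrated at the wall go back to Hopf \cite{H}. Choosing the thickness by such a balance is the idea of the background flow method of Doering and Constantin \cite{DC}, used for the Smagorinsky model in \cite{La,P}.

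The other ingredient is a stopping argument, which is a discrete counterpart of the comparison lemma \cite[Lemma 2.3]{LS}. In each outlet we cut off the solution at the first cell where its dissipation is no larger than a fixed multiple of the price of the carrier. The outlets are treated independently, and the reparametrizations used in \cite{LS,YY} to synchronize them are not needed.

The paper is organized as follows. In \S2 we formulate the problem, and in \S3 we collect preliminary results. In \S4 we solve truncated problems. In \S5 we derive uniform estimates and pass to the limit. The cases $\mu_0>0$ and $\mu_0=0$ are completed in \S6 and \S7.

\section{Description of the problem}

Let $\Omega\subset\R^d$ be a connected open set with locally Lipschitz boundary. We assume that it is the disjoint union of a bounded set $\Omega_0$ and $N\ge2$ outlets. In suitable Cartesian coordinates, depending on $i$,
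\[
\Omega_i=\{(x_1,y):\ x_1>0,\ |y|<g_i(x_1)\},\qquad
g_i\ge g_0>0,\qquad |g_i(t)-g_i(s)|\le\Lambda|t-s|,
\]
where $\Lambda\ge1$. The \emph{wall} $\{x_1>0,\ |y|=g_i(x_1)\}$ lies on $\partial\Omega$. We write $\Sigma_i(t)$ for the section $x_1=t$, and $\Omega_i(t)$ for the part $0<x_1<t$ of the outlet.

Given $\alpha_1,\dots,\alpha_N$ with $\sum_i\alpha_i=0$, we consider
\begin{equation}\label{P}
\begin{cases}
-\dv\mcS(\mcD v)+v\cdot\nabla v+\nabla\pi=0,\quad \dv v=0&\text{in }\Omega,\\
v=0&\text{on }\partial\Omega,\\
\int_{\Sigma_i(t)}v_1\,dy=\alpha_i,&1\le i\le N,
\end{cases}
\end{equation}
in two cases:
\[
\text{\bf Case I: } \mu_0>0,\ p>1;\qquad\qquad \text{\bf Case II: } \mu_0=0,\ p>2.
\]
Put $q=\max\{2,p\}$ and $\Phi(s)=\mu_0s^2+\mu_1s^p$. A \emph{carrier} is a solenoidal field of class $W^{1,q}$ on bounded parts of $\Omega$, with zero trace on $\partial\Omega$ and fluxes $\alpha_i$. A \emph{weak solution} of \eqref{P} is a carrier $v$ such that
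\begin{equation}\label{weak}
\int_\Omega \mcS(\mcD v):\mcD\phi+(v\cdot\nabla v)\cdot\phi\,dx=0
\end{equation}
for all solenoidal $\phi\in C_0^\infty(\Omega)$. The pressure is then given by de Rham's theorem. Set
\[
Q_i(t)=\int_{\Omega_i(t)}\Phi(|\nabla v|)\,dx,\qquad
I_i(t)=\int_0^t\big(\mu_0g_i^{-d-1}+\mu_1g_i^{d-1-dp}\big)\,ds .
\]
If $\alpha_i\ne0$, the H\"older and Poincar\'e inequalities on the sections give $Q_i\ge cI_i$ for every carrier. Problem II asks for the reverse inequality for large $t$.

\medskip
\noindent{\bf Ladyzhenskaya--Solonnikov Problem II.} {\it Find a weak solution of \eqref{P} such that $Q_i(t)\le CI_i(t)$ for all $t\ge1$ and $1\le i\le N$.}
\medskip

For bounded $g_i$ this is Problem I. Below, $A\approx B$ means $cB\le A\le CB$ with positive constants $c,C$. We omit the index $i$ when only one outlet is involved.

\section{Preliminary results}

We divide each outlet into cells whose length is comparable to their width:
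\[
t_1=1,\qquad \ell_j=g(t_j),\qquad t_{j+1}=t_j+\frac{\ell_j}{2\Lambda},\qquad
\omega_j=\{t_j<x_1<t_{j+1},\ |y|<g(x_1)\}.
\]
Then $t_j\to\infty$, and $\ell_j/2\le g\le3\ell_j/2$ on $[t_j,t_{j+1}]$. For $n\ge0$ let
\[
\Omega^n=\Omega\setminus\bigcup_i\{x\in\Omega_i:\ x_1\ge t_{i,n+1}\},\qquad \omega_0=\Omega^0 .
\]
These are bounded Lipschitz domains. In each outlet put $\rho=g(x_1)-|y|$.

\begin{lemma}\label{cell}
Let $\omega=\omega_j$ and $\ell=\ell_j$ with $j\ge1$. Let $1<r<\infty$, and let $f\in W^{1,r}(\omega)$ vanish on the wall. The following hold with constants depending only on $d,r,\Lambda$.

(i) $\|f/\rho\|_{r,\omega}\le C\|\nabla f\|_{r,\omega}$. In particular, $\|f\|_{r,\omega}\le C\ell\|\nabla f\|_{r,\omega}$.

(ii) If $r\ge r_0:=\frac{3d}{d+3}$, then $\ell^{-1}\|f\|_{3,\omega}^3\le C\ell^{\,d+2-3d/r}\|\nabla f\|^3_{r,\omega}$.

(iii) There is a linear operator $\mathcal B$, independent of $r$, such that for $h\in L^r(\omega)$ of mean zero we have $\mathcal Bh\in W_0^{1,r}(\omega)$, $\dv\mathcal Bh=h$ and $\|\nabla\mathcal Bh\|_{r,\omega}\le C\|h\|_{r,\omega}$.
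\end{lemma}

\begin{proof}
Part (i) is Hardy's inequality in each section. For (ii), extend $f$ by zero to $(t_j,t_{j+1})\times\{|y|<2\ell\}$, rescale, and use Sobolev's inequality and (i).

For (iii), consider the ball of radius $\ell/(8\Lambda)$ centred at the midpoint of the axis of $\omega$. Let $(s,y)\in\omega$, let $(s',y')$ lie in this ball, and let $0<\lambda<1$. Then $|s-s'|\le3\ell/(8\Lambda)$ and $g(s)\ge\ell/2$, so
\[
|(1-\lambda)y+\lambda y'|<g(s)-\tfrac38\lambda\ell\le g\big((1-\lambda)s+\lambda s'\big).
\]
Thus $\omega$ is star-shaped with respect to the ball, and Bogovski\u\i's operator has the stated bound \cite[Section III.3]{G}.
\end{proof}

The next lemma is the classical carrier of Hopf type. We take it from \cite[Lemma 3.5]{YY}; see also \cite{H,LS}.

\begin{lemma}\label{hopf}
For every $\ve>0$ there is a carrier $a$ with $|a|\le C_\ve g_i^{1-d}$ and $|\nabla a|\le C_\ve g_i^{-d}$ in $\Omega_i$, such that
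\[
\int_\omega|a|^2|w|^2dx\le\ve\int_\omega|\nabla w|^2dx
\]
for all solenoidal $w\in C_0^\infty(\Omega)$, where $\omega$ is $\omega_0$ or any cell $\omega_{i,j}$.
\end{lemma}

Extend $g$ by $g(0)$ to $x_1<0$. In the set $\{|y|<g(x_1)\}$ the distance to the boundary is comparable to $\rho$. The regularized distance \cite[Chapter VI, Theorem 2]{St} therefore gives the following.

\begin{lemma}\label{dist}
There is a smooth function $\rho_*$ on $\{|y|<g(x_1)\}$ with $\rho_*\approx\rho$ and $|\nabla^m\rho_*|\le C_m\rho^{1-m}$. In particular, $g_*(t)=\rho_*(t,0)$ satisfies $g_*\approx g$ and $|g_*^{(m)}|\le C_mg^{1-m}$.
\end{lemma}

Finally we give the stopping argument.

\begin{lemma}\label{stop}
Let $C_0>0$, $b_j>0$ and $\psi_j\ge0$ for $j\ge1$, and put $B_k=1+\sum_{1\le j\le k}b_j$ for $k\ge0$. Suppose that for some $L>0$
\begin{equation}\label{H}
L':=\sum_{j\in\mathcal E}b_j<\infty,\qquad\text{where }\
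\mathcal E=\{j:\ (1+2C_0)b_j+2\psi_j>B_{j-1}+L\}.
\end{equation}
Let $e_j,R_j\ge0$ vanish for $j>n$, and suppose that $R_j\le2\psi_j$ whenever $e_j\le2C_0b_j$. Then for every $m\ge0$ there is $k>m$ such that
\[
C_0(B_k+e_k+R_k)\le\sum_{m<j<k}e_j+C_0(2B_m+L+3L').
\]
\end{lemma}

\begin{proof}
Let $k$ be the first index larger than $m$ such that either $k>n$, or $k\notin\mathcal E$ and $e_k\le2C_0b_k$. Every $j\notin\mathcal E$ with $m<j<k$ has $e_j>2C_0b_j$. Hence
\[
\sum_{m<j<k}e_j\ge2C_0(B_{k-1}-B_m-L').
\]
If $k\notin\mathcal E$, then $e_k\le2C_0b_k$ in both alternatives, and so
\[
B_k+e_k+R_k\le B_{k-1}+(1+2C_0)b_k+2\psi_k\le2B_{k-1}+L .
\]
If $k\in\mathcal E$, then $k>n$, so $e_k=R_k=0$ and $B_k\le B_{k-1}+L'$. In either case $B_k+e_k+R_k\le2B_{k-1}+L+L'$, and the claim follows.
\end{proof}

\begin{remark}\label{easyH}
Condition \eqref{H} holds in each of the following situations:

(i) for some constant $M$, the numbers $b_j$ with $b_j+\psi_j>M$ have a finite sum;

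(ii) $\psi_k=o(B_{k-1})$ and $\limsup b_k/B_{k-1}<1/(1+2C_0)$.

\noindent It also implies $B_m\le CB_{m-1}$, because $b_m\le B_{m-1}+L+L'$.
\end{remark}

\section{Existence of solutions in bounded truncated domains}

In Case I, let $a$ be the carrier of Lemma \ref{hopf}, with $\ve$ to be fixed below. In Case II, let $a$ be any carrier. Choose positive numbers $b_{i,j}$ with
\begin{equation}\label{b}
b_{i,j}\ge
\begin{cases}
\displaystyle\int_{\omega_{i,j}}\big(\Phi(|\nabla a|)+|a|^4\big)\,dx&\text{in Case I},\\[3mm]
\displaystyle\int_{\omega_{i,j}}\Big(|\nabla a|^p+(\rho^2|\nabla a|)^{\frac p{p-2}}\Big)dx&\text{in Case II},
\end{cases}
\end{equation}
and put $B_{i,k}=1+\sum_{1\le j\le k}b_{i,j}$.

Let $V_n$ be the space of solenoidal fields in $W_0^{1,q}(\Omega^n)$, extended by zero. Smooth compactly supported solenoidal fields are dense in $V_n$, since $\Omega^n$ is a bounded Lipschitz domain. For $u,\phi\in V_n$, let $\mcA(u,\phi)$ be the left side of \eqref{weak} with $v=a+u$. Set
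\begin{gather*}
e_0=\int_{\omega_0}\Phi(|\nabla u|)\,dx,\qquad e_{i,j}=\int_{\omega_{i,j}}\Phi(|\nabla u|)\,dx,\\
R_{i,j}=\ell_{i,j}^{-1}\|u\|_{3,\omega_{i,j}}\big(\|u\|_{3,\omega_{i,j}}^2+\|a\|_{3,\omega_{i,j}}^2\big).
\end{gather*}
Note that $e_{i,j}=R_{i,j}=0$ for $j>n$.

\begin{lemma}\label{coer}
There are $c_0,C_0>0$, depending only on $d,p,\mu_0,\mu_1,\Lambda$, and $C_1$, depending also on $\Omega$ and $a$, with the following property. For all $n$, all $u\in V_n$ and all integers $k_1,\dots,k_N\ge1$ there is $\phi\in V_n$ such that
\begin{equation}\label{star}
e_0+\sum_i\sum_{j<k_i}e_{i,j}\le\frac2{c_0}\mcA(u,\phi)+C_1+C_0\sum_i\big(B_{i,k_i}+e_{i,k_i}+R_{i,k_i}\big).
\end{equation}
If all $k_i>n$, then $\phi=u$.
\end{lemma}

\begin{proof}
Let $U$ be the union of $\omega_0$ and the cells $\omega_{i,j}$ with $j<k_i$, and let $T=\bigcup_i\omega_{i,k_i}$. Let $\zeta$ be the continuous function that equals $1$ on $U$, is affine in $x_1$ on each $\omega_{i,k_i}$, and vanishes beyond these cells.

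The field $u$ has zero flux through every section. Hence $u\cdot\nabla\zeta$ has mean zero on each $\omega_{i,k_i}$. Put $w=\mathcal B(u\cdot\nabla\zeta)$ on these cells and $w=0$ elsewhere, and let $\phi=\zeta u-w$. Then $\phi\in V_n$ and $\phi=u$ on $U$. On each cell $\omega$ of $T$, Lemma \ref{cell} gives
\begin{equation}\label{w}
\int_\omega\Phi(|\nabla\phi|)\,dx\le C\int_\omega\Phi(|\nabla u|)\,dx,\qquad
\|\nabla w\|_{3,\omega}\le C\ell^{-1}\|u\|_{3,\omega}.
\end{equation}

We begin with the viscous term. Young's inequality gives
\[
\mcS(A+B):A\ge c\Phi(|A|)-C\Phi(|B|),\qquad |\mcS(A)||B|\le C\big(\Phi(|A|)+\Phi(|B|)\big).
\]
Korn's inequality in $\R^d$, applied to $\phi$ with the exponents $2$ and $p$, and \eqref{w} give
\[
\int_U\Phi(|\nabla u|)\le C\int_\Omega\Phi(|\mcD\phi|)\le C\int_U\Phi(|\mcD u|)+C\int_T\Phi(|\nabla u|).
\]
Therefore, with $c_0>0$ independent of $a$,
\begin{equation}\label{visc}
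\int_\Omega\mcS(\mcD v):\mcD\phi\ge c_0\int_U\Phi(|\nabla u|)-C\int_T\Phi(|\nabla u|)-C\int_{U\cup T}\Phi(|\nabla a|).
\end{equation}

For the convective term we integrate by parts, which is legitimate because $q\ge2$ and $d\le3$:
\begin{equation}\label{conv}
\int_\Omega(v\cdot\nabla v)\cdot\phi=X-\frac12\int_T|u|^2v\cdot\nabla\zeta+\int_T(v\cdot\nabla w)\cdot v,
\qquad X=\int_\Omega\zeta\,(v\cdot\nabla a)\cdot u .
\end{equation}
By H\"older's inequality and \eqref{w}, the two integrals over $T$ are bounded by $C\sum_iR_{i,k_i}$. It remains to estimate $X$.

\smallskip
{\bf Case I.} One more integration by parts gives
\[
X=-\int_\Omega\zeta\,(v\cdot\nabla u)\cdot a-\int_T(v\cdot\nabla\zeta)(a\cdot u).
\]
The last integral is bounded by $C\sum_iR_{i,k_i}$. If $\omega$ is $\omega_0$ or a cell, Lemma \ref{hopf} yields
\[
\int_\omega|v||a||\nabla u|\le\sqrt\ve\,\|\nabla u\|_{2,\omega}^2+\|a\|_{4,\omega}^2\|\nabla u\|_{2,\omega}
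\le\frac{c_0}2\int_\omega\Phi(|\nabla u|)+C\|a\|_{4,\omega}^4 ,
\]
once we fix $\sqrt\ve=c_0\mu_0/4$.

\smallskip
{\bf Case II.} Both $u$ and $v$ vanish on the wall. On $\omega=\omega_{i,j}$, Lemma \ref{cell}(i) and Young's inequality give
\begin{align*}
\int_\omega|v||u||\nabla a|&\le\|v/\rho\|_{p,\omega}\|u/\rho\|_{p,\omega}\|\rho^2\nabla a\|_{\frac p{p-2},\omega}\\
&\le C\big(\|\nabla u\|_{p,\omega}+\|\nabla a\|_{p,\omega}\big)^2\|\rho^2\nabla a\|_{\frac p{p-2},\omega}
\le\frac{c_0}2e_{i,j}+Cb_{i,j}.
\end{align*}
On $\omega_0$ the same integral is at most $\|v\|_{2p'}\|u\|_{2p'}\|\nabla a\|_p$. Since $2p'<4$ and $p>2$, the Sobolev, Poincar\'e and Young inequalities bound it by $\frac{c_0}2e_0+C(\Omega,a)$.

\smallskip
In both cases we insert these bounds into \eqref{conv}, add \eqref{visc} and use \eqref{b}. This gives \eqref{star}.
\end{proof}

\begin{theorem}\label{trunc}
For every $n$ there is $u^n\in V_n$ such that $\mcA(u^n,\phi)=0$ for all $\phi\in V_n$.
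\end{theorem}

\begin{proof}
The viscous part of $u\mapsto\mcA(u,\cdot)$ is a bounded, continuous, monotone map from $V_n$ to $V_n^*$. The convective part is $\phi\mapsto-\int v\otimes v:\nabla\phi$. It maps weakly convergent sequences to strongly convergent ones, because $W^{1,q}(\Omega^n)$ embeds compactly in $L^4$ and $2q'\le4$. So the operator is bounded and pseudomonotone. Taking $k_i=n+1$ in \eqref{star} gives $\mcA(u,u)\ge c\|\nabla u\|_q^q-C_n$. A bounded, coercive, pseudomonotone operator on a separable reflexive Banach space is onto \cite[Chapter 2, Theorem 2.7]{Li}.
\end{proof}

\section{Uniform estimates and passage to the limit}

Put $C_2=2C_0+1+\mu_1$ and define
\begin{equation}\label{psi}
\psi_{i,j}=\sup\Big\{\ell_{i,j}^{-1}\|f\|^3_{3,\omega_{i,j}}:\ f=0\text{ on the wall},\ \int_{\omega_{i,j}}\Phi(|\nabla f|)\,dx\le C_2b_{i,j}\Big\}.
\end{equation}

\begin{theorem}\label{crit}
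Suppose that the sequences $b_{i,j}$, $\psi_{i,j}$ satisfy \eqref{H} for each $i$. Then \eqref{P} has a weak solution such that
\begin{equation}\label{Q}
Q_i(t)\le CB_{i,m-1}\qquad\text{for }t_{i,m}\le t\le t_{i,m+1},\ m\ge1,\ 1\le i\le N.
\end{equation}
\end{theorem}

\begin{proof}
{\bf Part 1. Uniform estimates.} Let $u=u^n$. If $e_{i,j}\le2C_0b_{i,j}$, then both $u$ and $a$ are admissible in \eqref{psi}, so $R_{i,j}\le2\psi_{i,j}$.

Given $m_1,\dots,m_N\ge0$, choose $k_i>m_i$ by Lemma \ref{stop}, separately in each outlet. Insert these indices in \eqref{star}, where now $\mcA(u,\phi)=0$. The sums over $m_i<j<k_i$ cancel, and we obtain
\[
e_0+\sum_i\sum_{j\le m_i}e_{i,j}\le C+2C_0\sum_iB_{i,m_i},
\]
with $C$ independent of $n$ and the $m_i$. Take $m_i=m$ for one outlet and $m_l=0$ for the others. By \eqref{b} and Remark \ref{easyH}, the field $v^n=a+u^n$ satisfies
\begin{equation}\label{unif}
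\int_{\omega_0\cup\Omega_i(t_{i,m+1})}\Phi(|\nabla v^n|)\,dx\le CB_{i,m}\le CB_{i,m-1},\qquad m\ge1 .
\end{equation}

{\bf Part 2. Passage to the limit.} By \eqref{unif} and Poincar\'e's inequality, a subsequence of $v^n$ converges weakly in $W^{1,q}(\Omega^m)$ and strongly in $L^q(\Omega^m)\cap L^4(\Omega^m)$ for every $m$. The limit $v$ is a carrier, and it satisfies \eqref{Q} by lower semicontinuity.

Let $K\Subset\Omega$ be a ball and let $0\le\chi\in C_0^\infty(K)$. With $\mathcal B_K$ the Bogovski\u\i\ operator of $K$, put
\[
\phi^n=\chi(v^n-v)-\mathcal B_K\big((v^n-v)\cdot\nabla\chi\big).
\]
For large $n$ this field belongs to $V_n$. Moreover $\nabla\phi^n\rightharpoonup0$ in $L^q$, and $\mcD\phi^n-\chi\mcD(v^n-v)\to0$ in $L^q$. Since $v^n\otimes v^n$ converges strongly in $L^{q'}(K)$, the identity $\mcA(u^n,\phi^n)=0$ implies
\[
\int_K\chi\,\big(\mcS(\mcD v^n)-\mcS(\mcD v)\big):(\mcD v^n-\mcD v)\,dx\to0 .
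\]
The map $\mcS$ is continuous and strictly monotone. Using countably many balls, we find a subsequence along which $\mcD v^n\to\mcD v$ almost everywhere. Hence $\mcS(\mcD v^n)\rightharpoonup\mcS(\mcD v)$ in $L^{q'}_{\rm loc}$, and \eqref{weak} follows.
\end{proof}

\section{Solvability of Problem II for $\mu_0>0$}

\begin{theorem}\label{thmI}
Let $d=2,3$, $\mu_0>0$ and $p>1$. Then Problem II has a solution for every domain as in \S2 and all fluxes with $\sum_i\alpha_i=0$.
\end{theorem}

\begin{proof}
Put $s=\min\{p,2\}$. On a cell of width $\ell\ge g_0$, Lemma \ref{hopf} gives
\[
\int_{\omega_j}\big(\Phi(|\nabla a|)+|a|^4\big)\le C\big(\ell^{-d}+\ell^{d-dp}+\ell^{4-3d}\big)\le C\ell^{d-ds}.
\]
So we may take $b_j=A\ell_j^{d-ds}$ with a large constant $A$. This sequence is bounded, and $b_j\approx I(t_{j+1})-I(t_j)$.

Let $f$ be admissible in \eqref{psi}, and put $r=\max\{s,r_0\}$. Since $s\le r\le2$, we have $\tau^r\le\tau^s+\tau^2\le C\Phi(\tau)$ for $\tau\ge0$. Hence $\|\nabla f\|_r^r\le Cb_j$, and Lemma \ref{cell}(ii) gives
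\[
\psi_j\le C\ell_j^{\,d+2-3d/r}b_j^{3/r}\le
\begin{cases}
C\ell_j^{2-2d}&\text{if }r=s,\\
C\ell_j^{-1}b_j^{3/r_0}&\text{if }r=r_0.
\end{cases}
\]
Thus $\psi_j$ is bounded too, and \eqref{H} holds by Remark \ref{easyH}(i). Theorem \ref{crit} gives $Q_i(t)\le C(1+I_i(t))\le CI_i(t)$ for $t\ge1$.
\end{proof}

\begin{remark}
For example, let $d=2$, $p=6/5$ and $g(t)=(1+t)^{2/3}$. Then $I(\infty)=\infty$, but the condition $\int_0^\infty g^{(d-7)/3}dt=\infty$ of \cite{YY} fails.
\end{remark}

\section{Solvability for $\mu_0=0$}

Throughout this section $\mu_0=0$ and $p>2$. We put
\begin{equation}\label{sigma}
\sigma=\min\Big\{3p-2,\ \frac{p+1}{2(p-2)}\Big\}\quad\text{if }d=3,\qquad\qquad \sigma=0\quad\text{if }d=2 .
\end{equation}
For $d=3$ the first entry is the minimum exactly when $p\le7/3$, and $\sigma>1$ exactly when $p<5$.

\subsection{Part 1. Construction of the carriers}

We work in one outlet, for $t=x_1\ge1/2$, and we write $r=|y|$ and $e_r=(0,y)/r$. Note that $g\le Ct$ there. Fix a smooth function $\theta:\R\to[0,1]$ with $\theta=0$ on $(-\infty,1]$ and $\theta=1$ on $[2,\infty)$.

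For a function $\Theta$ that equals $1$ on the axis and vanishes near the wall, put
\[
a[\Theta]=\frac{-\partial_r\Theta\,e_1+\partial_1\Theta\,e_r}{c_d\,r^{d-2}},\qquad c_2=2,\quad c_3=2\pi .
\]
This field is solenoidal off the axis, vanishes near the wall, and has flux $1$. In our examples it extends smoothly to the axis; we then call it a \emph{unit carrier}. Where $r\ge g/2$,
\begin{equation}\label{aT}
|a[\Theta]|\le Cg^{2-d}|\nabla\Theta|,\qquad |\nabla a[\Theta]|\le Cg^{2-d}\big(|\nabla^2\Theta|+g^{-1}|\nabla\Theta|\big).
\end{equation}
The price of a unit carrier $a$ is
\[
\mcC(t)=\int_{\Sigma(t)}\Big(|\nabla a|^p+(\rho^2|\nabla a|)^{\frac p{p-2}}\Big)dy .
\]
If $\delta\le Cg$, a part of the section on which $\rho\le C\delta$ and $|\nabla a|\le Cs$ contributes at most
\begin{equation}\label{price}
C\delta g^{d-2}\Big(s^p+(\delta^2s)^{\frac p{p-2}}\Big).
\end{equation}

The first carrier sends the whole flux through a layer at the wall.

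\begin{lemma}\label{wall}
Every outlet has a unit carrier with $\mcC\le Cg^{-\sigma}$.
\end{lemma}

\begin{proof}
Let $\gamma=\min\{1,\frac{3-p}{2(p-2)}\}$ if $d=3$, and $\gamma=0$ if $d=2$. With the functions of Lemma \ref{dist}, put
\[
\delta=\ve_0g_*^{\gamma},\qquad \Theta_1=\theta(\rho_*/\delta).
\]
Since $\gamma\le1$ and $g\ge g_0$, we can fix $\ve_0$ so small that $\Theta_1=1$ for $r\le g/2$. On the support of $\nabla\Theta_1$ we have $\rho\approx\delta$. Also $|\delta^{(m)}|\le C\delta g^{-m}$. Hence $|\nabla^m\Theta_1|\le C\delta^{-m}$ for $m=1,2$.

By \eqref{aT} we may take $s=\delta^{-2}g^{2-d}$ in \eqref{price}. This gives
\[
\mcC\le C\delta g^{d-2}\Big((\delta^{-2}g^{2-d})^p+g^{\frac{(2-d)p}{p-2}}\Big).
\]
For $d=2$ the right side is bounded. For $d=3$ and $p\le7/3$ we have $\delta\approx g$ and $\frac p{p-2}\ge3p$, so it is at most $Cg^{2-3p}$. For $d=3$ and $p\ge7/3$ we have $\delta^{-2}g^{-1}\approx g^{-1/(p-2)}$. The two terms are then comparable, and the exponent of $g$ is
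\[
\frac{3-p}{2(p-2)}+1-\frac p{p-2}=-\frac{p+1}{2(p-2)} .\qedhere
\]
\end{proof}

The second carrier is a plug flow. It is cheaper when the profile varies slowly, in the sense that
\begin{equation}\label{slow}
t|g'(t)|\le Cg(t)\quad\text{for a.e. }t>0 .
\end{equation}

\begin{lemma}\label{plug}
If $p>3-2/d$ and \eqref{slow} holds, there is a unit carrier with
\begin{equation}\label{plugC}
\mcC\le Cg^{1-2d}+Cg^{d-1}\big(g^{3-d}/t\big)^{\frac p{p-2}} .
\end{equation}
\end{lemma}

\begin{proof}
We first smooth the profile. Let $\varrho$ be a standard mollifier supported in $(-1,1)$, and let $\tau=\ve'g_*(t)$ with $\ve'$ small. Put
\[
G(t)=\int g(s)k(t,s)\,ds,\qquad k(t,s)=\tau^{-1}\varrho\big((s-t)/\tau\big).
\]
Then $\int k\,ds=1$ and $|\partial_t^mk|\le C\tau^{-1-m}$ for $m\le2$. By \eqref{slow}, $|g(s)-g(t)|\le C\tau g(t)/t$ on the support of $k$. Hence
\begin{equation}\label{G}
|G-g|\le C\ve'g^2/t,\qquad |G'|+g|G''|\le C_{\ve'}\,g/t .
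\end{equation}
In particular $g/2\le G\le2g$ for small $\ve'$.

Let $\gamma'=\frac{(d-1)(3-p)}{p-1}$, which is less than $1$ because $p>3-2/d$. Put
\[
\kappa=\ve_0\big(G^{\gamma'-1}+G/t\big),\qquad \xi=(r/G)^{d-1},\qquad
\Theta_2=(1-\xi)\,\theta\Big(\frac{1-\xi}{\kappa}\Big).
\]
Fix $\ve_0$ so that $\kappa\le1/8$, and then fix $\ve'$ so that $|G-g|\le\kappa g/8$. Then $\Theta_2$ vanishes near the wall.

In the core $1-\xi>2\kappa$, which contains $\{r\le g/2\}$, we have $\Theta_2=1-\xi$ and
\[
a[\Theta_2]=\frac{d-1}{c_d\,G^{d-1}}\Big(1,\ \frac{G'}{G}\,y\Big).
\]
By \eqref{G}, $|\nabla a|\le Cg^{1-d}/t$ there. Apply \eqref{price} with $\delta=g$. The second term is the second term of \eqref{plugC}. The first is at most $Cg^{d-1-dp}\le Cg^{1-2d}$.

In the layer $\kappa\le1-\xi\le2\kappa$ we have $\rho\le C\delta$, where $\delta=\kappa g\approx g^{\gamma'}+g^2/t$. There $|\nabla^m\xi|\le Cg^{-m}$ and $|\kappa^{(m)}|\le C\kappa g^{-m}$ for $m=1,2$. Hence $|\nabla\Theta_2|\le C/g$ and $|\nabla^2\Theta_2|\le C/(\kappa g^2)$. By \eqref{aT} we may take $s=g^{1-d}/\delta$, so the layer contributes at most
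\[
Cg^{d-2+(1-d)p}\,\delta^{1-p}+C\delta g^{d-2}\big(\delta g^{1-d}\big)^{\frac p{p-2}} .
\]
At $\delta=g^{\gamma'}$ both terms equal $Cg^{1-2d}$. The first term decreases in $\delta$. The second is a positive power of $\delta$, and at $\delta=g^2/t\le Cg$ it is bounded by the second term of \eqref{plugC}. This proves \eqref{plugC}.
\end{proof}

If $g\le Ct^\lambda$, the second term of \eqref{plugC} is at most $Ct^\nu$, where
\begin{equation}\label{nu}
\nu=-1+\frac{2\big(\lambda(p-d+1)-1\big)}{p-2}.
\end{equation}
So it is integrable when $\lambda(p-d+1)<1$. In three dimensions we can avoid this growth condition by switching to the first carrier where the outlet is wide.

\begin{lemma}\label{blend}
If $d=3$, $7/3<p<7/2$ and \eqref{slow} holds, there is a unit carrier with $\mcC\le C(g^{-5}+t^{\nu})$ for some $\nu<-1$.
\end{lemma}

\begin{proof}
For $7/3<p<7/2$ we have $2(p-2)^2<p+1$. So we can choose $\lambda$ with $1/\sigma<\lambda<1/(p-2)$. Put $\chi(t)=\theta(G/t^\lambda)$. By \eqref{G}, $|\chi'|\le C/t$ and $|\chi''|\le C/(tg)$. Let
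\[
a=a\big[\chi\Theta_1+(1-\chi)\Theta_2\big]=\chi\,a[\Theta_1]+(1-\chi)\,a[\Theta_2]+\chi'z,\qquad
z=\frac{\Theta_1-\Theta_2}{2\pi r}\,e_r .
\]
For $r\le g/2$ we have $z=(0,y)/(2\pi G^2)$, so $a$ is smooth. Everywhere,
\[
|z|\le C/g,\qquad |\nabla z|+|a[\Theta_1]|+|a[\Theta_2]|\le Cg^{-2}+Cg^{-1}|\nabla\Theta_1| .
\]
The terms of $\nabla a$ that contain derivatives of $\chi$ are therefore bounded by
\[
\frac{C}{tg^2}+\frac{C|\nabla\Theta_1|}{tg},
\]
and they occur only where $t^\lambda\le G\le2t^\lambda$. The first expression is the bound used for the core in Lemma \ref{plug}. The second is supported in the layer of Lemma \ref{wall} and is at most $C\delta^{-2}g^{-1}$, where $\delta\le Ct$ is the thickness of that layer. Hence
\[
\mcC\le Cg^{-\sigma}\mathbf 1_{\{G\ge t^\lambda\}}+C\big(g^{-5}+g^2t^{-\frac p{p-2}}\big)\mathbf 1_{\{G\le2t^\lambda\}} .
\]
Since $\lambda\sigma>1$ and $\lambda(p-2)<1$, the claim follows from \eqref{nu}.
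\end{proof}

\subsection{Part 2. Existence of solutions}

Put
\[
p_*=\frac{35+\sqrt{385}}{20},\qquad\text{and, for }p>3,\qquad K=1+\frac{(d+2)p-3d}{p-3}.
\]

\begin{theorem}\label{thmII}
Let $\mu_0=0$ and $p>2$. There is $\ve_1=\ve_1(d,p,\mu_1,\Lambda)>0$ with the following property. Suppose that each profile $g=g_i$ satisfies one of the conditions below, possibly a different one for each $i$, and define $J_i=J$ accordingly.
\begin{itemize}
\item[(a)] $\int_{\{g>M\}}g^{-\sigma}dt<\infty$ for some $M$. Here $J=I$.
\item[(b)] $d=3$ and $p\le p_*$. Here $J(t)=\int_0^tg^{-\sigma}ds$.
\item[(c)] $p>3$ and $\limsup_{t\to\infty}g(t)/t<\ve_1$. Here $J(t)=t^K$.
\item[(d)] $d=3$, $7/3<p<7/2$, and \eqref{slow} holds. Here $J(t)=\int_0^tg^{-5}ds$.
\item[(e)] $p>3-2/d$, \eqref{slow} holds, and $g\le C(1+t)^\lambda$ with $\lambda(p-d+1)<1$. In addition, either $p\le\frac{9d-6}{d+2}$ or $\int_0^\infty g^{1-2d}dt<\infty$. Here $J(t)=\int_0^tg^{1-2d}ds$.
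\end{itemize}
Then for all fluxes with $\sum_i\alpha_i=0$, problem \eqref{P} has a weak solution such that $Q_i(t)\le CJ_i(t)$ for $t\ge1$ and $1\le i\le N$.
\end{theorem}

\begin{proof}
In $\Omega_i$ choose a unit carrier $a_i$. We use Lemma \ref{wall} in cases (a)--(c), Lemma \ref{blend} in case (d), and Lemma \ref{plug} in case (e). Let $\tilde a=\alpha_i\theta(2x_1)a_i$ in $\Omega_i$, and $\tilde a=0$ in $\Omega_0$. Then $\dv\tilde a$ is bounded and vanishes outside $\omega_0$, and its integral is $\sum_i\alpha_i=0$. Subtract from $\tilde a$ a field in $W_0^{1,p}(\omega_0)$ with the same divergence \cite[Section III.3]{G}. We obtain a carrier $a$ that equals $\alpha_ia_i$ on the cells of $\Omega_i$.

Thus \eqref{b} holds whenever $b_j\ge C\int_{t_j}^{t_{j+1}}\mcC\,dt$, with $C$ depending on the fluxes. By Lemma \ref{cell}(ii),
\begin{equation}\label{psiII}
\psi_j\le C\ell_j^{\,d+2-3d/p}\,b_j^{3/p}.
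\end{equation}
By Theorem \ref{crit}, it suffices to choose $b_j$ in each outlet so that \eqref{H} holds and $B_{m-1}\le CJ(t_m)$. Below, $A$ is a large constant.

\smallskip
(a) Take $b_j=A\ell_j^{1-\sigma}$, so that $b_j\approx\int_{t_j}^{t_{j+1}}g^{-\sigma}dt$. If $\ell_j>2M$, then $g>M$ on the whole cell, and these $b_j$ have a finite sum. On the other cells $b_j$ and $\psi_j$ are bounded. So Remark \ref{easyH}(i) applies. Moreover
\[
B_{m-1}\le C\big(1+|\{t\le t_m:\ g(t)\le M\}|\big)\le CI(t_m).
\]

(b) Take the same $b_j$. It is bounded because $\sigma>1$. By \eqref{psiII},
\[
\psi_j\le C\ell_j^{\,5-(6+3\sigma)/p}.
\]
For $p\le7/3$ the exponent is $-4$. For $p>7/3$ it is nonpositive exactly when $10p^2-35p+21\le0$, that is, when $p\le p_*$. So $\psi_j$ is bounded, Remark \ref{easyH}(i) applies, and $B_{m-1}\le CJ(t_m)$.

\smallskip
(c) Here $\mcC$ is bounded and $K>1$. So we may take $b_j=A(t_{j+1}^K-t_j^K)$, for which $B_{k-1}=1+A(t_k^K-1)$. Since $t_{k+1}/t_k=1+g(t_k)/(2\Lambda t_k)$,
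\[
\limsup_{k\to\infty}\frac{b_k}{B_{k-1}}\le\Big(1+\frac{\ve_1}{2\Lambda}\Big)^K-1 .
\]
Choose $\ve_1$ so that the right side is less than $1/(1+2C_0)$. This choice does not involve $A$ or the fluxes, because $C_0$ does not. Next, $\ell_k\le Ct_k$ and \eqref{psiII} give
\[
\psi_k\le Ct_k^{\,d+2-3d/p+3K/p}=o(t_k^K),
\]
since $K(1-3/p)>d+2-3d/p>0$. So Remark \ref{easyH}(ii) applies, and $B_{m-1}\le Ct_m^K$.

\smallskip
(d), (e) In both cases $\mcC\le C(g^{1-2d}+t^\nu)$ with $\nu<-1$. Take
\[
b_j=A(\ell_j^{2-2d}+\beta_j),\qquad \beta_j=\int_{t_j}^{t_{j+1}}t^\nu dt .
\]
Then $\sum_j\beta_j<\infty$ and $B_{m-1}\le CJ(t_m)$. If $\int_0^\infty g^{1-2d}dt<\infty$, then $\sum_jb_j<\infty$ and \eqref{H} is immediate.

Otherwise $p\le\frac{9d-6}{d+2}$; in case (d) this holds because $7/2<21/5$. The $b_j$ with $\beta_j>\ell_j^{2-2d}$ have a finite sum. For the remaining indices,
\[
b_j\le2A\ell_j^{2-2d}\le C,\qquad \psi_j\le C\ell_j^{\,d+2-(9d-6)/p}\le C .
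\]
So Remark \ref{easyH}(i) applies once more.
\end{proof}

For $d=3$ and $2<p\le7/3$, case (b) has $J\approx I$ and recovers the existence theorem of \cite{YY}. Beyond that range we obtain the following two results.

\begin{theorem}\label{thmP}
Let $\mu_0=0$. Problem II has a solution for all fluxes with $\sum_i\alpha_i=0$ if each profile $g=g_i$ is bounded or satisfies one of the following conditions:

(i) $d=3$, $p>7/3$ and $\int_0^\infty g^{-\frac{p+1}{2(p-2)}}dt<\infty$;

(ii) $d=3$, $7/3<p<7/2$, $g$ satisfies \eqref{slow}, and $\int_0^\infty g^{-5}dt<\infty$;

(iii) $d=2$, $2<p<4$, and $g=c(1+t)^\lambda$ with $\frac13<\lambda<\frac1{p-1}$.

\noindent The dissipation is finite in each outlet satisfying (i), (ii) or (iii). In particular, for $d=3$ and $2<p<5$, Problem II is solvable whenever each $g_i$ is bounded or satisfies $g_i(t)\ge ct$ with some $c>0$.
\end{theorem}

\begin{proof}
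Bounded profiles and profiles as in (i) fall under case (a) of Theorem \ref{thmII}. In (i) we have $I(\infty)<\infty$ because $\sigma\le3p-2$. Conditions (ii) and (iii) fall under cases (d) and (e), with $J(\infty)<\infty$. The last assertion follows from case (a), since $\sigma>1$ for $2<p<5$.
\end{proof}

\begin{theorem}\label{thmC}
Let $d=3$ and $\mu_0=0$, and let every $g_i$ be concave. If $2<p<5$, then \eqref{P} has a weak solution for all fluxes with $\sum_i\alpha_i=0$. The same holds for $p\ge5$ if $\lim_{t\to\infty}g_i(t)/t<\ve_1$ for each $i$, in particular if $g_i(t)=o(t)$.
\end{theorem}

\begin{proof}
A positive concave function on $[0,\infty)$ satisfies $0\le tg'\le g$, so \eqref{slow} holds. The limit $s=\lim g(t)/t$ exists, and $g(t)\ge st$. We check the hypotheses of Theorem \ref{thmII} outlet by outlet.

Let $p<5$. If $s>0$, case (a) applies. If $s=0$, we use case (b) for $p\le7/3$, case (d) for $7/3<p\le3$, and case (c) for $p>3$. For $p\ge5$ case (c) applies.
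\end{proof}

\begin{remark}\label{open}
Let $\mu_0=0$ and $p>3-2/d$. We do not know whether the bound $Q_i\le CI_i$ can be achieved in every outlet. The bound $\int_0^tg^{1-2d}ds$ in cases (d) and (e) is comparable to $I(t)$ computed with the critical exponent $3-2/d$ in place of $p$. We do not claim that it, or the bounds in (b) and (c), are optimal.

Existence itself is not settled here for outlets outside (a)--(e). These include wide three-dimensional cones with $p\ge5$, planar wedges not covered by (c), and certain irregular profiles of intermediate growth with $p>p_*$. We have not addressed uniqueness, or the case $\mu_0=0$, $p<2$.
\end{remark}

\end{document}
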